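\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmmain}{Theorem 1}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\rt}{{\rightarrow}}
\newcommand{\lt}{{\leftarrow}}

\title{\Large Programming Squares with Three Temperatures and No Counter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kao and Schweller proved that one constant size tile set can be directed,
by $O(\log n)$ temperature changes, to uniquely assemble the $n\times n$
square for any $n\geq 22$. Their system writes a binary number into a
supertile and then runs a counter from it. We give a simpler proof in
which no number is stored and nothing is counted. We list 21 tile types
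for which the temperatures $\langle 6,8\rangle$ turn a square of side $m$
into one of side $m+2$, while $\langle 6,5,8\rangle$ turn it into one of
side $3m+1$. Starting from side 4, these two operations reach every
$n\geq 12$ in $O(\log n)$ steps. The construction uses three temperature
values, which is the fewest possible.
\end{abstract}

\section{Introduction}

In self-assembly, a structure is specified by the binding preferences of
its parts. Winfree's tile assembly model~\cite{Winfree}, an abstraction of
crystal growth from DNA tiles, makes this precise. The parts are unit
squares with glues on their sides, and a part joins a growing seed when its
bonds reach a threshold called the \emph{temperature}. The usual benchmark
is the $n\times n$ square. At a fixed temperature, Rothemund and
Winfree~\cite{RW} showed that almost all $n$ require
$\Omega(\frac{\log n}{\log\log n})$ tile types, and Adleman et
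al.~\cite{ACGH} matched this bound.

Aggarwal et al.~\cite{Aggarwal} introduced the \emph{multiple temperature}
model, in which the threshold varies and weakly held tiles fall off. Kao and
Schweller~\cite{KS} showed that in this model a single tile set builds all
large squares, using $O(\log n)$ temperature changes for side $n$. Their
proof has two halves. First, temperatures $3,4,7,9$ write a number into an
$11\times 2\lceil\log n\rceil$ rectangle, with one bit-flip gadget to set each
digit and another to decide whether a further digit follows. Second, at
temperature 2, a binary counter starts from this number and additional tiles
complete the square. We know of no other proof. Summers~\cite{Summers} built
on the same gadgets to assemble scaled versions of arbitrary shapes, and
Patitz and Rogers~\cite{PR} obtained analogous results in a different model
based on blocked tiles.

In this paper the temperatures act on the square itself. Assembly proceeds
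in rounds, each of which begins and ends with a complete square. In each
round exactly one tile falls off, and the only choice is whether to visit
temperature 5. This removes the stored number, the second gadget, the counter,
and the need to correct for the space they occupy. What remains is one
invariant, describing the boundary of the square, and one round to verify.

Several ingredients are borrowed. The idea of a weakly held tile that sets off
the growth which later replaces it comes from the bit-flip gadget
of~\cite{KS}. Completing a square with a diagonal and filler tiles is
from~\cite{RW}. Measuring out a length with a sloped line of tiles is a
standard use of signals; see Becker~\cite{Becker}. Building a length by
repeated multiplication is familiar from staged assembly~\cite{Demaine}.
Lemma~\ref{lemma:forced} is a variant of the local determinism criterion of
Soloveichik and Winfree~\cite{SW}. Our contribution is the round that
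combines these ingredients. The proof assumes no result from these papers.

\vspace{0.1in}
\textbf{Paper Layout:} Section~\ref{sec:basics} recalls the model and states
the theorem. Section~\ref{sec:round} gives the tiles and analyzes one round.
Section~\ref{sec:squares} chains rounds together to prove the theorem, and
shows that two temperature values would not suffice.
Section~\ref{sec:future} lists some questions.

\section{Model and Main Result}\label{sec:basics}

\subsection{Definitions}

We use the model of~\cite{KS}. A \emph{tile} is a unit square, never rotated,
with a \emph{glue} on each side. Each glue has a nonnegative integer
\emph{strength}, and the null glue has strength 0. Adjacent tiles form a
\emph{bond} when their facing glues are equal, and the bond has the strength
of that glue. Unequal glues contribute nothing.

A \emph{supertile} is a placement of tiles on a finite connected set of cells
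of $\mathbb{Z}^2$. We write $\alpha\subseteq\beta$ if $\beta$ extends $\alpha$.
A non-null glue is \emph{exposed} if it faces an empty cell. A \emph{cut}
divides the tiles of a supertile into two nonempty parts, and its strength is
the total strength of the bonds between the parts. A supertile is
\emph{$\tau$-stable} if it has no cut weaker than $\tau$. Cell $(x,y)$ lies in
column $x$ and row $y$, with $x$ increasing eastward and $y$ northward.

\subsection{The Multiple Temperature Model}

A system consists of a tile set $T$, a \emph{seed} tile in $T$, and a
temperature sequence $\langle\tau_1,\ldots,\tau_k\rangle$ whose entries are
bounded by a constant. Assembly starts from the seed, which we place at
$(1,1)$, and runs in $k$ phases. Two kinds of \emph{move} are allowed in phase
$i$, in any order.
\begin{itemize}
\item A copy of a tile of $T$ attaches at an empty cell where its bonds have
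total strength at least $\tau_i$.
\item For some cut weaker than $\tau_i$, the part without the seed is removed.
\end{itemize}
A phase ends when no move is possible. The system \emph{uniquely assembles} a
shape if, however the moves are chosen, every phase ends and the final
supertile is always the same one and has that shape.

\subsection{Main Result}

\begin{theorem}\label{theorem:square}
There is a set $T$ of $21$ tiles, with a fixed seed, such that for every
$n\geq 12$ some sequence of $O(\log n)$ temperatures from $\{5,6,8\}$ makes
$T$ uniquely assemble an $n\times n$ square.
\end{theorem}

This implies Theorem~1 of~\cite{KS}, which asserts the same for a tile set of
size $O(1)$ and all $n\geq 22$.

\section{Enlarging a Square with Temperature Change}\label{sec:round}

\subsection{The Tile Set}

\begin{figure}[t]
\[
\begin{array}{c|cccc}
 & \mathrm{N} & \mathrm{E} & \mathrm{S} & \mathrm{W}\\ \hline
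S_1 & \up & s_2 & - & - \\
S_2 & d_3 & s_3 & - & [s_2] \\
S_3 & d_2 & s_4 & - & [s_3] \\
S_4 & \up & \rt & - & [s_4] \\ \hline
P   & - & - & h_1 & [p] \\ \hline
H_0 & [h_0] & \rt & \dn & - \\
H_1 & [h_1] & h_2 & h_0 & [d_1] \\
H_2 & h_3 & \rt & \dn & [h_2] \\
H_3 & - & b & [h_3] & h_4 \\
H_4 & h_5 & [h_4] & - & - \\
H_5 & \up & h_6 & [h_5] & \lt \\
H_6 & d_3 & d_1 & - & [h_6]
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
 & \mathrm{N} & \mathrm{E} & \mathrm{S} & \mathrm{W}\\ \hline
A   & \up & b & \dn & [a] \\
B   & \up & \rt & c & [b] \\
C   & [c] & a & \dn & [\rt] \\ \hline
D_1 & d_2 & \rt & [\up] & [d_1] \\
D_2 & d_3 & d_1 & [d_2] & - \\
D_3 & \up & p & [d_3] & \lt \\ \hline
F_1 & [\dn] & \rt & \dn & [\rt] \\
F_2 & \up & \rt & [\up] & [\rt] \\
F_3 & \up & [\lt] & [\up] & \lt
\end{array}
\]
\[
\begin{array}{c|c|c|c|c|c}
\text{glue} & h_1 & \up,\ \dn,\ \rt,\ \lt,\ c & b,\ d_1 & p & \text{all others}\\ \hline
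\text{strength} & 1 & 4 & 5 & 6 & 8
\end{array}
\]
\caption{The tile set $T$, with seed $S_1$. A dash is the null glue. Each
lettered glue is named after a tile that attaches by it. Brackets mark inputs
and are not part of the glue.}
\label{fig:tiles}
\end{figure}

The tiles are listed in Figure~\ref{fig:tiles}, and Figures~\ref{fig:small}
and~\ref{fig:large} show them at work. At temperature 6 the \emph{plug} $P$
attaches beside the northeast corner of the current square. It starts a
\emph{hook} $H_1,H_2,\ldots,H_6$, which curls around and stalls because the
cell meant for $H_4$ is occupied by the plug. If the temperature now drops to
5, the \emph{ramp} $A,B,C$ descends from the hook to the bottom row, moving two
columns east for each row. At temperature 8 the plug falls off and the hook
continues. It starts the \emph{diagonal} $D_1,D_2,D_3$, which climbs as long as
there are tiles beneath it and so restores a square. The \emph{fillers}
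$F_1,F_2,F_3$ occupy the remaining cells.

\begin{figure}[t]
\[
\setlength{\arraycolsep}{3pt}
\begin{array}[b]{cccc}
F_3&F_3&F_3&D_3\\
F_3&F_3&D_3&D_2\\
F_3&D_3&D_2&D_1\\
S_1&S_2&S_3&S_4\\[4pt]
\multicolumn{4}{c}{\text{(a)}}
\end{array}
\qquad\qquad
\begin{array}[b]{cccc|cc}
\cdot&\cdot&\cdot&\cdot&P&H_3\\
\cdot&\cdot&\cdot&\cdot&H_1&H_2\\
\cdot&\cdot&\cdot&\cdot&H_0&F_1\\
\cdot&\cdot&\cdot&\cdot&F_1&F_1\\[4pt]
\multicolumn{6}{c}{\text{(b)}}
\end{array}
\qquad\qquad
\begin{array}[b]{cccc|cc}
F_3&F_3&F_3&F_3&F_3&D_3\\
F_3&F_3&F_3&F_3&H_5&H_6\\ \hline
\cdot&\cdot&\cdot&\cdot&H_4&H_3\\
\cdot&\cdot&\cdot&\cdot&H_1&H_2\\
\cdot&\cdot&\cdot&\cdot&H_0&F_1\\
\cdot&\cdot&\cdot&\cdot&F_1&F_1\\[4pt]
\multicolumn{6}{c}{\text{(c)}}
\end{array}
\]
\caption{The supertiles assembled by (a) $\langle 8\rangle$,
(b) $\langle 8,6\rangle$ and (c) $\langle 8,6,8\rangle$. Dots stand for the
square in (a).}
\label{fig:small}
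\end{figure}

\begin{figure}[t]
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{cccc|cc|ccccccc}
F_3&F_3&F_3&F_3&F_3&F_3&F_3&F_3&F_3&F_3&F_3&F_3&D_3\\
F_3&F_3&F_3&F_3&F_3&F_3&F_3&F_3&F_3&F_3&F_3&D_3&D_2\\
F_3&F_3&F_3&F_3&F_3&F_3&F_3&F_3&F_3&F_3&D_3&D_2&D_1\\
F_3&F_3&F_3&F_3&F_3&F_3&F_3&F_3&F_3&D_3&D_2&D_1&F_2\\
F_3&F_3&F_3&F_3&F_3&F_3&F_3&F_3&D_3&D_2&D_1&F_2&F_2\\
F_3&F_3&F_3&F_3&F_3&F_3&F_3&D_3&D_2&D_1&F_2&F_2&F_2\\
F_3&F_3&F_3&F_3&F_3&F_3&D_3&D_2&D_1&F_2&F_2&F_2&F_2\\
F_3&F_3&F_3&F_3&F_3&D_3&D_2&D_1&F_2&F_2&F_2&F_2&F_2\\
F_3&F_3&F_3&F_3&H_5&H_6&D_1&F_2&F_2&F_2&F_2&F_2&F_2\\ \hline
\cdot&\cdot&\cdot&\cdot&H_4&H_3&B&F_2&F_2&F_2&F_2&F_2&F_2\\
\cdot&\cdot&\cdot&\cdot&H_1&H_2&C&A&B&F_2&F_2&F_2&F_2\\
\cdot&\cdot&\cdot&\cdot&H_0&F_1&F_1&F_1&C&A&B&F_2&F_2\\
\cdot&\cdot&\cdot&\cdot&F_1&F_1&F_1&F_1&F_1&F_1&C&A&B
\end{array}
\]
\caption{The $13\times 13$ square assembled by $\langle 8,6,5,8\rangle$. The
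lower right region grows at temperature 5. The tile $H_4$ and everything above
the horizontal line grow in the last phase.}
\label{fig:large}
\end{figure}

Call the bracketed glues of a tile its \emph{inputs}, and its other non-null
glues its \emph{outputs}. Two facts can be read from Figure~\ref{fig:tiles}.
\begin{description}
\item[(T1)] Each glue occurs as an output on only one of the four sides, and as
an input only on the opposite side. So every bond joins an output to an input.
\item[(T2)] Every tile but the seed has one or two inputs. A glue that is the
sole input of one tile is an input of no other, and no two tiles have the same
pair of inputs.
\end{description}

\subsection{Ruling Out Unintended Growth}

The following lemma lets us verify a phase by inspecting its intended outcome.
Given supertiles $\alpha\subseteq\beta$ over $T$, call a tile of $\beta$
\emph{new} if its cell is empty in $\alpha$. An output in $\beta$ is a
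\emph{stray} if it faces a new tile and is not one of that tile's inputs.

\begin{lemma}\label{lemma:forced}
Let $\alpha$ be $\tau$-stable with no exposed input, and let
$\beta\supseteq\alpha$ be a rectangle whose exposed glues are all weaker than
$\tau$. Suppose that:
\begin{enumerate}
\item[(i)] the new tiles can be attached to $\alpha$ at temperature $\tau$ in
some order, each by its inputs, and each input of a new two-input tile is
weaker than $\tau$;
\item[(ii)] every stray is weaker than $\tau$ and faces a one-input tile, and no
tile is faced by two strays.
\end{enumerate}
Then every run at temperature $\tau$ from $\alpha$ ends in $\beta$, which is
$\tau$-stable and has no exposed input.
\end{lemma}

\begin{proof}
We show by induction that each supertile $\gamma$ of the run satisfies
$\alpha\subseteq\gamma\subseteq\beta$, is $\tau$-stable, and has no exposed
input. Stability rules out removals, so suppose a tile $t$ attaches to $\gamma$
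at a cell $z$. It binds only to outputs of $\gamma$, and hence, by (T1), only by
its own inputs. A cell outside a rectangle touches at most one of its tiles, and
the exposed glues of $\beta$ are too weak, so $z$ is the cell of a new tile $u$.

If $u$ has two inputs, then these are the only outputs facing $z$ and neither
suffices alone, so $t$ uses both. If $u$ has one input, then at most one other
output faces $z$ and it does not suffice alone, so $t$ uses the input of $u$. In
both cases (T2) gives $t=u$, and all inputs of $t$ are bound. Stability persists,
because a cut of the larger supertile either isolates $t$ or splits $\gamma$.
This completes the induction.

The run is therefore finite. It cannot end before reaching $\beta$, since the
first missing tile in the order of (i) could still attach.
\end{proof}

\subsection{Building a Larger Square in Two or Three Phases}

\begin{definition}
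For $m\geq 4$, a \emph{ready square} of side $m$ is an 8-stable supertile on
$\{1,\ldots,m\}^2$, containing the seed at $(1,1)$ and with no exposed input,
whose boundary is as follows.
\begin{itemize}
\item Every glue on the north side is $\up$.
\item The east side reads $p,\ d_1,\ g,\ \rt,\ldots,\rt$ from top to bottom,
where $g$ is $\rt$ or $b$.
\item Every glue on the south and west sides has strength at most 4.
\end{itemize}
\end{definition}

\begin{theorem}\label{theorem:round}
Starting from a ready square of side $m$, the temperatures $\langle 6,8\rangle$
uniquely assemble a ready square of side $m+2$, and the temperatures
$\langle 6,5,8\rangle$ uniquely assemble a ready square of side $3m+1$.
\end{theorem}

\begin{proof}
We follow the phases in order. Rows of tiles are written from west to east, with
exponents denoting repetition.

\medskip\noindent\textbf{Temperature 6: the hook stalls.}
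The square is stable and $p$ is its only exposed glue of strength at least 6, so
the first move places $P$ at $(m+1,m)$. From there, attach
\[
H_1 \text{ at } (m+1,m-1),\quad H_0 \text{ at } (m+1,m-2),\quad
H_2 \text{ at } (m+2,m-1),\quad H_3 \text{ at } (m+2,m),
\]
where $H_1$ binds by $h_1$ and $d_1$ with strength $1+5$. Then fill the rest of
column $m+1$, and after it column $m+2$, downward with $F_1$, as in
Figure~\ref{fig:small}(b). Apply Lemma~\ref{lemma:forced} with $\alpha$ the square
together with $P$. The only stray is $g$, which faces $H_0$ and has strength at
most 5. (The output $h_4$ of $H_3$ faces $P$, which is not new.) The resulting
rectangle exposes $b$ on the east of $H_3$ and otherwise only glues of strength at
most 4. So the phase ends in this rectangle.

\medskip\noindent\textbf{Temperature 5, if used: the ramp descends.}
Fill columns $m+3,\ldots,3m+1$ with the rows
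\begin{align*}
\text{row } m:&\quad B\,F_2^{\,2m-2},\\
\text{row } y:&\quad F_1^{\,2(m-1-y)}\,C\,A\,B\,F_2^{\,2(y-1)} \qquad (1\leq y<m).
\end{align*}
Each of these columns contains exactly one $A$ or $B$, with only $F_2$ above it.
Below it there is only $F_1$, except that a $C$ lies directly under each $B$ not
in row 1. Attach the columns from west to east. In each, first attach the $A$ or
$B$ by the glue $a$ or $b$ to its west, and then work upward and downward. Each of
these later tiles takes $\rt$ from the west and $\up$, $\dn$ or $c$ from the tile
before it, for strength $4+4$. There are no strays, and the final rectangle exposes
only glues of strength at most 4. By Lemma~\ref{lemma:forced} the phase ends in
this rectangle.

\medskip\noindent\textbf{Temperature 8: the plug is replaced.}
We now have a rectangle $R$ of height $m$ and width $w$, where $w=3m+1$ if
temperature 5 was used and $w=m+2$ if not. We claim that $R-P$ is 8-stable.
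Suppose it has a cut weaker than 8. This cut does not split the old square. Nor
does it split the block formed by columns $m+1,\ldots,w$ and rows $1,\ldots,m-1$.
Indeed, all adjacent tiles in the block are bonded with strength at least 4, and
every such bond lies on a 4-cycle, which a cut crosses an even number of times.
The block and the square are on the same side, since they are joined by $d_1$ in
row $m-1$ and by $\rt$ in row $m-3\geq 1$, for strength $5+4$. Finally, each tile
of row $m$ from $H_3$ eastward is bonded to its south and west neighbors in $R-P$
with total strength at least 8, so in turn these tiles lie on that side too. The
other side is then empty, a contradiction.

Hence the only cut of $R$ weaker than 8 is the one isolating $P$, of strength
$6+1$. No tile can attach to $R$, so the first move removes $P$. The vacated cell
is faced by $p$, $h_1$ and $h_4$. Only $P$ matches either of the first two, for a
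total of 7, and only $H_4$ matches the third, which has strength 8. Every other
empty cell is faced by at most one glue, of strength at most 5. So the second move
puts $H_4$ in the vacated cell. The result is 8-stable and has no exposed input.

\medskip\noindent\textbf{Temperature 8, continued: the diagonal climbs.}
Fill rows $m+1,\ldots,w$ as follows, cutting each off after column $w$:
\begin{align*}
\text{row } m+1:&\quad F_3^{\,m}\,H_5\,H_6\,D_1\,F_2\,F_2\cdots,\\
\text{row } y:&\quad F_3^{\,y-1}\,D_3\,D_2\,D_1\,F_2\,F_2\cdots \qquad (m+2\leq y\leq w).
\end{align*}
Attach the rows from south to north. In row $m+1$, the tile $H_5$ attaches to
$H_4$, and $H_6$ attaches to $H_5$. In each later row, $D_3$ attaches on top of
$H_6$ or $D_2$, and $D_2$ attaches on top of $D_1$. All these bonds have strength 8.
The rest of the row grows outward in both directions, each tile taking $\up$ from
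below and $\lt$, $d_1$ or $\rt$ from the tile before it. The only strays are the
glues $p$ from each $D_3$ to the $D_2$ on its east, and these have strength 6.

The outcome is a $w\times w$ square. Its top row is $F_3^{\,w-1}D_3$, so its north
side shows only $\up$. Its east column begins, from the top, with $D_3,H_6,H_3$ if
$w=m+2$ and with $D_3,D_2,D_1$ if $w=3m+1$. These tiles show $p,d_1,b$ and
$p,d_1,\rt$ respectively, and all tiles below them show $\rt$. The south and west
sides have gained only $\dn$, $c$ and $\lt$. All these glues are weaker than 8, so
by Lemma~\ref{lemma:forced} the phase ends in this square, and the square is ready.
\end{proof}

\section{Building Every Large Square with 21 Tiles}\label{sec:squares}

It remains to produce a first ready square and to choose the rounds. Call
$\langle 6,8\rangle$ a \emph{short} round and $\langle 6,5,8\rangle$ a \emph{long}
round.

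\begin{thmmain}
There is a set $T$ of $21$ tiles, with a fixed seed, such that for every
$n\geq 12$ some sequence of $O(\log n)$ temperatures from $\{5,6,8\}$ makes
$T$ uniquely assemble an $n\times n$ square.
\end{thmmain}

\begin{proof}
Take the tiles of Figure~\ref{fig:tiles} and begin at temperature 8. The square in
Figure~\ref{fig:small}(a) can be attached row by row from the seed, and its only
strays are glues $p$ facing $D_2$. By Lemma~\ref{lemma:forced} the first phase ends
in this square, which is a ready square of side 4.

We show by induction, using Theorem~\ref{theorem:round}, that for every $n\geq 12$
at most $37+7\log_3 n$ temperatures uniquely assemble a ready square of side $n$.
An even $n\leq 40$ is reached from side 4 by at most 18 short rounds. An odd $n$ with
$13\leq n\leq 39$ is reached by one long round, which gives side 13, and at most 13
short rounds. In both cases there are at most 37 temperatures in all.

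If $n\geq 41$, then one of $n$, $n-2$, $n-4$ has the form $3m+1$, and $12\leq m<n/3$.
Build the ready square of side $m$, and follow it with one long round and at most two
short rounds. This takes at most $37+7\log_3 m+7\leq 37+7\log_3 n$ temperatures.
\end{proof}

For example, $\langle 8,6,5,8,6,5,8\rangle$ passes through sides 4 and 13 and ends
with the $40\times 40$ square. The next theorem shows that the number of temperature
values in Theorem~\ref{theorem:square} cannot be lowered.

\begin{theorem}
No fixed tile set and seed can uniquely assemble all sufficiently large $n\times n$
squares using sequences of length $O(\log n)$ over two temperature values.
\end{theorem}

\begin{proof}
A phase that repeats the preceding temperature makes no move, so we may assume that
the two values alternate. There are only $2k$ alternating sequences of length at most
$k$, and each uniquely assembles at most one square. Thus sequences of length
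$O(\log N)$ yield only $O(\log N)$ of the squares of side at most $N$.
\end{proof}

\section{Future Work}\label{sec:future}

Kao and Schweller~\cite{KS} also adapt their gadget to the multiple tile model, in
which supertiles may form away from the seed and attach as units. We have treated only
the single tile attachments of their main theorem, and it would be interesting to find
an equally simple round for that model. Our sequences have length $7\log_3 n+O(1)$,
about $4.4\log_2 n$, against their $4\lceil\log_2 n\rceil$. What is the best constant
attainable with three temperatures? Finally, we do not know how far the number of
tiles, 21, or the highest temperature, 8, can be reduced.

\small
\begin{thebibliography}{10}

\bibitem{ACGH}
L.~Adleman, Q.~Cheng, A.~Goel, and M.-D. Huang.
Running time and program size for self-assembled squares.
In \emph{Proc. 33rd ACM Symposium on Theory of Computing}, pages 740--748, 2001.

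\bibitem{Aggarwal}
G.~Aggarwal, Q.~Cheng, M.~H. Goldwasser, M.-Y. Kao, P.~Moisset de Espan\'es, and
R.~T. Schweller.
Complexities for generalized models of self-assembly.
\emph{SIAM Journal on Computing}, 34:1493--1515, 2005.

\bibitem{Becker}
F.~Becker.
Pictures worth a thousand tiles, a geometrical programming language for self-assembly.
\emph{Theoretical Computer Science}, 410, 2009.

\bibitem{Demaine}
E.~D. Demaine, M.~L. Demaine, S.~P. Fekete, M.~Ishaque, E.~Rafalin, R.~T. Schweller,
and D.~L. Souvaine.
Staged self-assembly: nanomanufacture of arbitrary shapes with $O(1)$ glues.
\emph{Natural Computing}, 7(3):347--370, 2008.

\bibitem{KS}
M.-Y. Kao and R.~Schweller.
Reducing tile complexity for self-assembly through temperature programming.
In \emph{Proc. 17th ACM-SIAM Symposium on Discrete Algorithms}, pages 571--580, 2006.
arXiv:cs/0602010.

\bibitem{PR}
M.~J. Patitz and T.~A. Rogers.
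An axiomatic study of leveraging blockers to self-assemble arbitrary shapes via
temperature programming.
In \emph{Proc. DNA 31}, LIPIcs 347, article 8, 2025.

\bibitem{RW}
P.~W.~K. Rothemund and E.~Winfree.
The program-size complexity of self-assembled squares.
In \emph{Proc. 32nd ACM Symposium on Theory of Computing}, pages 459--468, 2000.

\bibitem{SW}
D.~Soloveichik and E.~Winfree.
Complexity of self-assembled shapes.
\emph{SIAM Journal on Computing}, 36(6):1544--1569, 2007.

\bibitem{Summers}
S.~M. Summers.
Reducing tile complexity for the self-assembly of scaled shapes through temperature
programming.
arXiv:0907.1307, 2009.

\bibitem{Winfree}
E.~Winfree.
\emph{Algorithmic Self-Assembly of DNA}.
PhD thesis, California Institute of Technology, 1998.

\end{thebibliography}

\end{document}
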